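\documentclass[twoside,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ic}{\mathrm{i}}
\newcommand{\sym}{\operatorname{sym}}

\title[Prescribing Hecke eigenvalues]{Prescribing Hecke eigenvalues up to the
logarithm of the conductor: a sieve inequality with applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the signs of the Hecke eigenvalues of newforms of weight $k$ and
squarefree level $N$ can be prescribed at all primes $p\le c\log kN$ not
dividing $N$, with the frequency predicted by Kowalski, Lau, Soundararajan and
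Wu. This is the first of three applications of a sieve inequality for smooth
local conditions.
\end{abstract}
\maketitle

\section{Introduction}

Sarnak \cite{Sa}, Serre \cite{Se}, and Conrey, Duke and Farmer \cite{CDF} showed
that the Hecke eigenvalues at a fixed prime follow the Plancherel measure as the
form runs through a growing family. Murty and Sinha \cite{MS} supplied a rate of
convergence, and Lau and Wang \cite{LW} did so for several primes at once.
Kowalski, Lau, Soundararajan and Wu \cite{KLSW} asked how many primes can be
controlled simultaneously. Let $H_k^*(N)$ be the set of normalized newforms of
even weight $k\ge2$ for $\Gamma_0(N)$, with $N$ squarefree, and let
$\lambda_f(p)\in[-2,2]$ be the normalized Hecke eigenvalues. They proved that for
$0<\varepsilon<1/2$, any signs $\varepsilon_p\in\{\pm1\}$ and large $kN$,
\begin{equation}\label{klsw}
\frac{|\{f\in H_k^*(N):\ \varepsilon_p\lambda_f(p)>0\text{ for }p\le z,\ p\nmid N\}|}
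{|H_k^*(N)|}\ge\Big(\frac12-\varepsilon\Big)^{\pi(z)}
\end{equation}
when $z=c\sqrt{\log kN\,\log_2kN}$. Here $c=c(\varepsilon)>0$, and $\log_j$ is
the logarithm iterated $j$ times. They also expressed the expectation that
\eqref{klsw} persists up to $z=c\log kN$. At that scale the right side has the
shape $\exp(-C\log kN/\log_2kN)$, as does the upper bound coming from the large
sieve of Lau and Wu \cite{LWu}.

Two obstacles stand in the way. The trace formula evaluates polynomials in the
$\lambda_f(p)$, $p\le z$, only up to total degree about $\log kN/\log z$, so for
$z\asymp\log kN$ the average degree available to a prime is bounded. Moreover, a
product of minorants need not be a minorant, and the usual remedy asks each local
polynomial to be accurate to within about $1/\pi(z)$. Lamzouri \cite{La} recently
used a sharply peaked polynomial of Gonek and Montgomery \cite{GM} to make all
eigenvalues non-negative up to $c\log kN/\log_2kN$, for a proportion of forms
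smaller than that in \eqref{klsw}. Ng and Wang \cite{NW} carried his method over
to Maass forms. To our knowledge these are the longest ranges obtained so far.

In this paper we prove \eqref{klsw} in the predicted range, with a matching upper
bound. We do not construct a minorant. We deform smooth local weights by the
Poisson semigroup in complex time. On the imaginary axis the deformed average is
controlled by the very averages that we wish to estimate, and the
Phragm\'en--Lindel\"of principle then gives an inequality that can be solved for
them. The outcome, Theorem \ref{main}, resembles the fundamental lemma of the
sieve. We apply it to the problem above, to the least negative Hecke eigenvalue,
and to the simultaneous approximation of Satake parameters on $GL(d)$. All our
results are unconditional.

Notation: For $B\ge1$, we call $h:\R\to[-1,1]$ \emph{$B$-admissible} if
\[
h(x)=\int_\R\hat h(\xi)e^{\ic\xi x}\,d\xi\qquad\text{with}\qquad
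\int_\R|\hat h(\xi)|(1+|\xi|)^j\,d\xi\le B^j\quad(j=1,2).
\]

\begin{theorem}\label{main}
Let $r\ge1$, $R\ge1$, and let $D\ge2$ be an even integer. Let $Y_1,\dots,Y_r$ be
independent random variables with values in $[-R,R]$, and let $X_1,\dots,X_r$ be
real random variables such that
\begin{equation}\label{moments}
\big|\E\,X_1^{j_1}\cdots X_r^{j_r}-\E\,Y_1^{j_1}\cdots Y_r^{j_r}\big|\le e^{-2D}
\qquad(j_i\ge0,\ j_1+\dots+j_r\le D).
\end{equation}
Suppose that $h_i$ is $B_i$-admissible and that $v_i:=\E\,h_i(Y_i)^2>0$. Put
\[
W=\sum_{i=1}^r\frac{B_i}{\sqrt{v_i}}.
\]
If $D\ge200RW$, then
\begin{equation}\label{sieve}
\Big|\E\prod_{i=1}^rh_i(X_i)^2-\prod_{i=1}^rv_i\Big|
\le\frac{80RW}{D}\prod_{i=1}^rv_i .
\end{equation}
In particular, with probability at least $e^{-2W}$ we have $h_i(X_i)\ne0$ for
all $i$.
\end{theorem}

\begin{remark}\label{parity}
For fixed weights the theorem needs $D\gg r$, and this order is necessary. Take
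uniform signs $Y_i$, and let $X$ be $Y$ conditioned on $Y_1\cdots Y_r=-1$. All
moments of degree less than $r$ agree, but the $X_i$ are never all positive. A
related saving of a logarithm is Sherstov's theorem \cite{Sh} that a product of
$r$ noisy signs can be approximated by a polynomial of degree $O(r)$. There each
variable is assumed to lie near $\pm1$, whereas our $X_i$ are unrestricted.
Smoothing by a semigroup is also familiar in the study of limited independence;
see \cite{HLV}, where the errors are absolute rather than relative.
\end{remark}

The first application is a joint equidistribution theorem whose error is
multiplicative. The Plancherel measure on $[-2,2]$ is
\begin{equation}\label{mup}
d\mu_p=\frac{p+1}{\pi}\,\frac{\sqrt{1-x^2/4}}{p+2+p^{-1}-x^2}\,dx .
\end{equation}

\begin{theorem}\label{intervals}
For $0<\varepsilon<1$ there is $c=c(\varepsilon)>0$ with the following property.
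Let $k\ge2$ be even and $N$ squarefree. Let $\cP$ be a set of $r\ge1$ primes
$p\le z$ not dividing $N$, where $r\log z\le c\log kN$. For $p\in\cP$ let
$I_p\subset[-2,2]$ be an interval with $\mu_p(I_p)\ge\varepsilon$. Then
\[
\frac{|\{f\in H_k^*(N):\ \lambda_f(p)\in I_p\text{ for }p\in\cP\}|}{|H_k^*(N)|}
=e^{O_\varepsilon(r\delta)}\prod_{p\in\cP}\mu_p(I_p),
\]
where
\[
\delta=\frac{r\log z}{\log kN}+\Big(\frac{\log z}{\log kN}\Big)^{1/2}.
\]
\end{theorem}

\begin{corollary}\label{signs}
For $0<\varepsilon<1/2$ there is $c=c(\varepsilon)>0$ with the following
property. Let $2\le z\le c\log kN$, and let $r$ be the number of primes $p\le z$
not dividing $N$. Then, for every choice of signs, the left side of \eqref{klsw}
lies between $(\frac12-\varepsilon)^r$ and $(\frac12+\varepsilon)^r$.
\end{corollary}

Since $r\le\pi(z)$, this confirms the prediction of \cite{KLSW}, uniformly in the
weight and the level.

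Our second application is to the analogue of the least quadratic non-residue. For
$d\ge2$, let $\cH_t^{(d)}$ be the set of normalized Hecke--Maass cusp forms for
$SL(d,\mathbb Z)$ whose archimedean parameter is purely imaginary and of norm
less than $t$. From now on $(\cH,Q)$ stands for $(H_k^*(N),kN)$, in which case
$d=2$, or for $(\cH_t^{(d)},t)$, in which case $N=1$. When $d=2$, let $n_{f,m}$
be the least $n$ coprime to $N$ for which the $n$th coefficient
$\lambda_{\sym^mf}(n)$ of $L(s,\sym^mf)$ is negative.

Apart from a proportion $O(\exp(-c\log Q/\log_2Q))$ of the forms, one has
$n_{f,1}\ll\log Q$; see \cite{KLSW} and \cite{Wa}. In the opposite direction,
Lamzouri \cite{La} found holomorphic forms with $n_{f,1}\gg\log Q/\log_2Q$, and
Ng and Wang \cite{NW} found Maass forms with $n_{f,m}\gg\log Q/(m\log_2Q)$. For
each fixed $m$ we remove the factor $\log_2Q$.

\begin{theorem}\label{negative}
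Let $d=2$ and $m\ge1$. There are $c,C>0$, depending only on $m$, such that
\[
|\{f\in\cH:\ n_{f,m}>z\}|\ge e^{-C\pi(z)}|\cH|\qquad(2\le z\le c\log Q).
\]
In particular, $\max_{f\in\cH}n_{f,m}\gg_m\log Q$ for all large $Q$.
\end{theorem}

\begin{remark}
A model with independent signs suggests that the maximum has order
$\log Q\,\log_2Q$ at level one. We do not reach this. The example in Remark
\ref{parity} indicates that passing beyond order $\log Q$ requires information
other than the moments used here.
\end{remark}

The third application is in higher rank, where one must also cope with the
absence of the Ramanujan conjecture. Write $\alpha_f(p)$ for the Satake parameter
of $f$ at $p$, a $d$-tuple defined up to order. The conjecture places it in
\[
\T=\{\alpha\in\C^d:\ |\alpha_1|=\dots=|\alpha_d|=1,\ \alpha_1\cdots\alpha_d=1\}.
\]

\begin{theorem}\label{satake}
Let $d\ge2$ and $\varepsilon>0$. There are $c,C>0$, depending only on $d$ and
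$\varepsilon$, with the following property. Let $2\le z\le c\log t$, and choose
any $\beta_p\in\T$ for $p\le z$. Then at least $e^{-C\pi(z)}|\cH_t^{(d)}|$ forms
$f\in\cH_t^{(d)}$ satisfy, after suitable orderings,
\[
\alpha_f(p)\in\T\quad\text{and}\quad\|\alpha_f(p)-\beta_p\|_\infty<\varepsilon
\qquad\text{for all }p\le z.
\]
\end{theorem}

\begin{remark}
The real part of a non-trivial irreducible character of $SU(d)$ takes both signs
on $\T$. Hence the signs of the real parts of the corresponding Fourier
coefficients can be prescribed for all $p\le c\log t$, with frequency at least
$\exp(-C'\log t/\log_2t)$. An upper bound of this shape is
\cite[Theorem 1.3]{LNRW}.
\end{remark}

\section{Preliminaries}

We regard $\cH$ as a probability space with the uniform measure. For $p\nmid N$,
unitarity places $\alpha_f(p)$ in the set
\[
\mathcal U=\big\{\alpha\in(\C^\times)^d:\ \alpha_1\cdots\alpha_d=1,\
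\{\alpha_i\}=\{1/\overline{\alpha_i}\}\text{ as multisets}\big\}\supset\T .
\]
Let $e_j$ be the $j$th elementary symmetric polynomial. On $\mathcal U$ we have
$\overline{e_j}=e_{d-j}$. For $\kappa\in\mathbb Z_{\ge0}^{d-1}$, let $S_\kappa$
be the Schur polynomial whose diagram has $\kappa_j$ columns of length $j$, and
put $|\kappa|=\kappa_1+\dots+\kappa_{d-1}$. The products
$\prod_pS_{\kappa_p}(\alpha_f(p))$ are the Fourier coefficients of $f$ with
indices coprime to $N$, and the product of the indices is
$\prod_pp^{|\kappa_p|}$.

Let $\nu_p$ be the Plancherel probability measure on $\T$. Its density with
respect to Haar measure is proportional to
\[
\prod_{i<j}\frac{|\alpha_i-\alpha_j|^2}{|\alpha_i-p^{-1}\alpha_j|^2}.
\]
Each denominator lies in $[1/4,9/4]$. Consequently
\begin{equation}\label{open}
\inf_p\nu_p(V)>0\qquad\text{for every non-empty open }V\subset\T .
\end{equation}
For $d=2$ we have $\lambda_f(p)=e_1(\alpha_f(p))$, and $e_1$ carries $\nu_p$ to
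$\mu_p$. From \eqref{mup},
\begin{equation}\label{density}
\tfrac15\sqrt{1-x^2/4}\le\frac{d\mu_p}{dx}\le2\qquad(|x|\le2).
\end{equation}

Our arithmetic input is the following known form of the trace formula.

\begin{lemma}\label{trace}
There are $A,\eta,Q_0>0$, depending only on $d$, such that for $Q\ge Q_0$, any
finite set $\cP$ of primes not dividing $N$, and any $(\kappa_p)_{p\in\cP}$,
\[
\Big|\frac1{|\cH|}\sum_{f\in\cH}\prod_{p\in\cP}S_{\kappa_p}(\alpha_f(p))
-\prod_{p\in\cP}\int_\T S_{\kappa_p}\,d\nu_p\Big|
\le Q^{-\eta}\prod_{p\in\cP}p^{A|\kappa_p|}.
\]
\end{lemma}

For Maass forms this is due to Matz and Templier \cite[Theorems 1.1 and 1.5]{MT}
when $d\ge3$, and to Lau and Wang \cite{LW} when $d=2$. For $H_k^*(N)$ and
$(n,N)=1$, a weak form of \cite[Proposition 2.13]{ILS} is
\[
\sum_{f\in H_k^*(N)}\lambda_f(n)
=\frac{(k-1)\varphi(N)}{12\sqrt n}\,\mathbf 1_{n=\square}+O\big(n(kN)^{2/3}\big).
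\]
The lemma follows on dividing by the case $n=1$, because $\int S_j\,d\nu_p$ is
$p^{-j/2}$ for even $j$ and $0$ for odd $j$.

Next we verify \eqref{moments}. As in \cite{LNRW} and \cite{MT}, we work with
Schur polynomials in place of explicit Hecke relations.

\begin{lemma}\label{match}
Let $\mathcal R$ be a finite set of polynomials in $e_1,\dots,e_{d-1}$ that are
real on $\mathcal U$. There are $c_1,c_2>0$, depending only on $d$ and
$\mathcal R$, with the following property. Let $z\ge2$ and
$\log Q\ge c_2\log z$. Let $\cP$ be a set of primes $p\le z$ not dividing $N$.
For $p\in\cP$ choose $P_p\in\mathcal R$ and put
\[
X_p=P_p(\alpha_f(p)),\qquad Y_p=P_p(\omega_p),
\]
where the $\omega_p$ are independent with laws $\nu_p$. Then \eqref{moments}
holds for some even $D\ge c_1\log Q/\log z$.
\end{lemma}

\begin{proof}
Choose $g,K\ge1$ so that each member of $\mathcal R$ has degree at most $g$ in
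the $e_j$, and the absolute values of its coefficients sum to at most $K$. A
monomial of degree at most $D$ in the $X_p$ is then a linear combination of
products of at most $gD$ factors $e_j(\alpha_f(p))$. The absolute values of the
coefficients sum to at most $K^D$.

A product of $b$ of the $e_j$ is the character of a representation of $SL(d,\C)$
of dimension at most $2^{db}$. By Pieri's rule it is a sum of at most $2^{db}$
polynomials $S_\kappa$, each with $|\kappa|\le b$. The same identities hold at
the points $\omega_p$. By Lemma \ref{trace}, the left side of \eqref{moments} is
therefore at most
\[
(K2^{dg}z^{Ag})^DQ^{-\eta}\le z^{A'D}Q^{-\eta},
\]
with $A'=A'(d,\mathcal R)$. As $z^3>e^2$, this is at most $e^{-2D}$ provided that
$(A'+3)D\log z\le\eta\log Q$. Take the largest even $D$ with this property. If
$c_2$ is large, then $Q\ge Q_0$, $D\ge2$ and $D\gg\log Q/\log z$.
\end{proof}

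We shall also use three elementary facts from Fourier analysis. The first two are
standard.

\begin{lemma}\label{cutoff}
Let $J$ be a closed interval of length at most $4$, and let $0<\gamma\le1$. There
is a $B$-admissible function $h:\R\to[0,1]$, with $B\ll1/\gamma$, that equals $1$
on $J$ and vanishes at all points whose distance from $J$ is at least $\gamma$.
\end{lemma}

\begin{proof}
Fix a smooth probability density $\psi$ supported in $(-\frac12,\frac12)$. Let
$J'$ be the $\gamma/2$-neighbourhood of $J$, and let $h$ be the convolution of
$\mathbf 1_{J'}$ with $\gamma^{-1}\psi(x/\gamma)$. Then
$|\hat h(\xi)|\ll(1+|\xi|)^{-1}(1+\gamma|\xi|)^{-3}$. Hence
$\int|\hat h(\xi)|(1+|\xi|)^j\,d\xi\ll\gamma^{-j}$ for $j=1,2$.
\end{proof}

\begin{lemma}\label{characteristic}
Let $X=(X_i)$ and $Y=(Y_i)$ be as in Theorem \ref{main}, and put $L=D/(8R)$.
Define $\Delta(\zeta)=\E\,e^{\ic\zeta\cdot X}-\E\,e^{\ic\zeta\cdot Y}$ for
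$\zeta\in\R^r$. If $\sum_i|\zeta_i|\le L$, then $|\Delta(\zeta)|\le3e^{-D}$.
\end{lemma}

\begin{proof}
Put $Z=\zeta\cdot X$ and $Z'=\zeta\cdot Y$. Then $|Z'|\le D/8$, and
\eqref{moments} gives $|\E Z^j-\E Z'^j|\le L^je^{-2D}$ for $j\le D$. Since $D$ is
even, the Taylor polynomial of $e^{\ic x}$ of degree $D-1$ has error at most
$x^D/D!$ on $\R$. Thus
\[
|\Delta(\zeta)|\le e^{-2D}\sum_{j\le D}\frac{L^j}{j!}+\frac{2(D/8)^D}{D!}
\le e^{L-2D}+2\Big(\frac e8\Big)^D\le3e^{-D}.\qedhere
\]
\end{proof}

\begin{lemma}\label{flow}
Let $h$ be $B$-admissible. For $\Re s\ge0$ define
\[
h(x;s)=\int_\R\hat h(\xi)e^{\ic\xi x-s|\xi|}\,d\xi .
\]
Then $|\partial_sh(x;s)|\le B$, and
\[
|h(x;\ic\tau)|^2\le h(x)^2+3B^2\tau^2\qquad(x,\tau\in\R).
\]
\end{lemma}

\begin{proof}
The first bound follows by differentiating under the integral. Write
$h(x;\ic\tau)=a-\ic b$, where
\[
a=\int_\R\hat h(\xi)e^{\ic\xi x}\cos(\tau|\xi|)\,d\xi,\qquad
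b=\int_\R\hat h(\xi)e^{\ic\xi x}\sin(\tau|\xi|)\,d\xi .
\]
As $h$ is real, $\hat h(-\xi)=\overline{\hat h(\xi)}$ almost everywhere, so $a$
and $b$ are real. Admissibility gives $|b|\le B|\tau|$ and
$|a-h(x)|\le\min(B|\tau|,B^2\tau^2/2)$. Since $|h(x)|\le1$,
\[
a^2+b^2=h(x)^2+2h(x)\big(a-h(x)\big)+\big(a-h(x)\big)^2+b^2
\le h(x)^2+3B^2\tau^2.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}

Put $w_i=B_i/\sqrt{v_i}$ and $L=D/(8R)$. Since $v_i\le1\le B_i$, we have
\begin{equation}\label{sizes}
w_i\ge1,\qquad L\ge25W\ge25,\qquad D\ge8L .
\end{equation}
We treat all subproducts together. For $T\subset\{1,\dots,r\}$ let
\[
v_T=\prod_{i\in T}v_i,\qquad
\rho_T=\frac1{v_T}\,\E\prod_{i\in T}h_i(X_i)^2,\qquad M=\max_T\rho_T .
\]
The number $M$ is finite because $|h_i|\le1$, and $M\ge\rho_\emptyset=1$.
Expanding the product, we see that for all constants $a_i\ge0$,
\begin{equation}\label{self}
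\E\prod_{i\in T}\big(h_i(X_i)^2+a_i\big)
=\sum_{U\subset T}\rho_Uv_U\prod_{i\in T\setminus U}a_i
\le M\prod_{i\in T}(v_i+a_i).
\end{equation}
By independence, the same upper bound holds with $Y$ in place of $X$.

Fix a non-empty $T$. For $\Re s\ge0$ define
\[
F(s)=\E\prod_{i\in T}h_i(X_i;s)^2-\E\prod_{i\in T}h_i(Y_i;s)^2,\qquad
G(s)=\prod_{i\in T}(1+2w_is)^2 .
\]
Our task is to bound $F(0)=(\rho_T-1)v_T$. Let $\xi=(\xi_i,\xi_i')_{i\in T}$ run
over $\R^{2|T|}$, and put $\|\xi\|=\sum_{i\in T}(|\xi_i|+|\xi_i'|)$. Let
$\zeta(\xi)\in\R^r$ have coordinates $\xi_i+\xi_i'$ for $i\in T$ and $0$
otherwise. By Fubini's theorem,
\begin{equation}\label{fourier}
F(s)=\int\Phi(\xi)\,\Delta(\zeta(\xi))\,e^{-s\|\xi\|}\,d\xi,\qquad
\Phi(\xi)=\prod_{i\in T}\hat h_i(\xi_i)\hat h_i(\xi_i').
\end{equation}
Write $F=F_1+F_2$, where $F_1$ is the integral over $\|\xi\|\le L$ and $F_2$ is
the integral over $\|\xi\|>L$. We have $|\Delta|\le2$, and $(1+\|\xi\|)\Phi(\xi)$
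is integrable. Hence $F_1$ and $F_2$ are holomorphic for $\Re s>0$, and they and
their first derivatives are continuous for $\Re s\ge0$.

We begin with $F_1$. As $w^2\le e^w$ for $w\ge0$,
\[
\int|\Phi(\xi)|\,d\xi\le\prod_{i\in T}B_i^2=v_T\prod_{i\in T}w_i^2\le e^Wv_T .
\]
By \eqref{sizes}, $3e^{W-D}\le3e^{-7L}\le1/L$. Lemma \ref{characteristic} applies
whenever $\|\xi\|\le L$, and yields
\begin{equation}\label{low}
|F_1(s)|\le\frac{v_T}{L},\qquad|F_1'(s)|\le v_T\qquad(\Re s\ge0).
\end{equation}

Next we bound $F'$ on the imaginary axis, using the definition of $F$ rather than
\eqref{fourier}. For $s=\ic\tau$, Lemma \ref{flow} and the inequality
$2y\sqrt{v_i}\le y^2+v_i$ give
\[
\big|\partial_s\big(h_i(x;s)^2\big)\big|\le2B_i|h_i(x;\ic\tau)|
\le w_i\big(h_i(x)^2+v_i+3B_i^2\tau^2\big).
\]
Apply the product rule, bound the undifferentiated factors by Lemma \ref{flow},
and use \eqref{self} for both $X$ and $Y$. Since $B_j^2=w_j^2v_j$, we obtain
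\begin{align*}
|F'(\ic\tau)|
&\le2M\sum_{i\in T}w_i\,(2v_i+3B_i^2\tau^2)
\prod_{j\in T\setminus\{i\}}(v_j+3B_j^2\tau^2)\\
&\le4MWv_T\prod_{j\in T}(1+3w_j^2\tau^2)\le4MWv_T\,|G(\ic\tau)| .
\end{align*}
Now $MW\ge1$, and $|G(s)|\ge1$ for $\Re s\ge0$. Together with \eqref{low}, this
shows that
\begin{equation}\label{boundary}
|F_2'(\ic\tau)|\le5MWv_T\,|G(\ic\tau)|\qquad(\tau\in\R).
\end{equation}

Consider the function
\[
H(s)=\frac{e^{Ls}F_2'(s)}{G(s)}.
\]
It is holomorphic for $\Re s>0$ and continuous for $\Re s\ge0$. It is also
bounded there: only frequencies with $\|\xi\|>L$ occur in $F_2$, so
$|H(s)|\le2\int\|\xi\|\,|\Phi(\xi)|\,d\xi$. By \eqref{boundary} and the
Phragm\'en--Lindel\"of principle, $|H(s)|\le5MWv_T$ throughout the half-plane.
For real $\sigma\ge0$ we have $G(\sigma)\le e^{4W\sigma}$, and therefore
\[
|F_2'(\sigma)|\le5MWv_T\,e^{-(L-4W)\sigma}.
\]
Since $F_2(\sigma)\to0$ as $\sigma\to\infty$, integration over $[0,\infty)$ and
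\eqref{sizes} give
\[
|F_2(0)|\le\frac{5MWv_T}{L-4W}\le\frac{6MWv_T}{L}.
\]
Adding the bound \eqref{low} for $F_1(0)$, we arrive at
\begin{equation}\label{close}
|\rho_T-1|\le\frac{7MW}{L}.
\end{equation}

This holds for every $T$, trivially so for the empty set. Choosing $T$ with
$\rho_T=M$ gives $M\le1+7M/25$, that is, $M\le25/18$. We insert this in
\eqref{close} with $T=\{1,\dots,r\}$ and find that
$|\rho_T-1|\le10W/L=80RW/D$. This is \eqref{sieve}.

Finally, $80RW/D\le2/5$ and $v_i\ge w_i^{-2}\ge e^{-w_i}$. As $h_i^2\le1$, the
probability that no $h_i(X_i)$ vanishes is at least
$\frac35e^{-W}\ge e^{-2W}$. \qed

\section{Proof of Theorem \ref{intervals}}

Put $Q=kN$ and $\Lambda=\log Q/\log z$. The hypothesis gives
$\Lambda\ge r/c\ge1/c$, so
\[
\delta=\frac r\Lambda+\Lambda^{-1/2}\le c+\sqrt c .
\]
For small $c$, Lemma \ref{match} with $\mathcal R=\{e_1\}$ shows that
\eqref{moments} holds for $X_p=\lambda_f(p)$ with some $D\ge c_1\Lambda$. Here
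$Y_p$ has law $\mu_p$, and we may take $R=2$.

Let $\gamma=K\delta$, where $K=K(\varepsilon)\ge1$ is specified below. Once $K$
is fixed, we take $c$ so small that $\gamma\le\varepsilon/16$. By
\eqref{density}, $I_p$ has length at least $\varepsilon/2>2\gamma$. Apply Lemma
\ref{cutoff} to the closure of $I_p$, and to the closed interval obtained from it
by removing a piece of length $\gamma$ at each end. This produces functions
$h_p^+$ and $h_p^-$, admissible with $B\ll1/\gamma$, such that
\[
(h_p^-)^2\le\mathbf 1_{I_p}\le(h_p^+)^2 .
\]
Both agree with $\mathbf 1_{I_p}$ except within distance $\gamma$ of an endpoint.
By \eqref{density}, the numbers $v_p^\pm=\int(h_p^\pm)^2\,d\mu_p$ satisfy
$|v_p^\pm-\mu_p(I_p)|\le8\gamma\le\varepsilon/2$. Hence
\begin{equation}\label{local}
\prod_{p\in\cP}v_p^\pm=e^{O(r\gamma/\varepsilon)}\prod_{p\in\cP}\mu_p(I_p).
\end{equation}

For either family of weights, $W\ll r/(\gamma\sqrt\varepsilon)$. Since
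$r/\Lambda\le\delta$ and $1/\Lambda\le\delta^2$, we get
\[
\frac WD\ll\frac{r}{K\sqrt\varepsilon\,\delta\Lambda}
\le\frac{\min(1,r\delta)}{K\sqrt\varepsilon},
\]
with an absolute implied constant. Choose $K$ so that
$200RW/D\le\min(1,r\delta)$. Then Theorem \ref{main} applies with relative error
at most $\frac25\min(1,r\delta)$, and so
\[
\frac1{|H_k^*(N)|}\sum_{f\in H_k^*(N)}\prod_{p\in\cP}h_p^\pm(\lambda_f(p))^2
=e^{O(r\delta)}\prod_{p\in\cP}v_p^\pm .
\]
The proportion in Theorem \ref{intervals} lies between these two averages, and
\eqref{local} completes the proof. \qed

\begin{proof}[Proof of Corollary \ref{signs}]
We may assume that $r\ge1$. Take $I_p=(0,2]$ if $\varepsilon_p=1$ and
$I_p=[-2,0)$ otherwise. Then $\mu_p(I_p)=1/2$, and by Deligne's bound
$\varepsilon_p\lambda_f(p)>0$ exactly when $\lambda_f(p)\in I_p$. Chebyshev's
estimate $\pi(z)\log z\le2z$ gives $r\log z\le2c\log kN$ and
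$\delta\le2c+\sqrt{2c}$. For small $c$, Theorem \ref{intervals} shows that the
proportion is $\big(\frac12e^{O(\sqrt c)}\big)^r$, with an absolute implied
constant. It remains to take $c$ small in terms of $\varepsilon$.
\end{proof}

\section{Proof of Theorem \ref{negative}}

For $2\le z\le c\log Q$, Chebyshev's estimate gives
$\log Q/\log z\ge\pi(z)/(2c)$. Thus, for small $c$, Lemma \ref{match} applies and
provides
\begin{equation}\label{degree}
D\ge\frac{c_1}{2c}\,\pi(z).
\end{equation}
We use it with $X_p=\lambda_f(p)$ and $R=2$, for the set $\cP$ of all primes
$p\le z$ not dividing $N$. If $\cP$ is empty there is nothing to prove.

For $p\in\cP$ put
\[
J_p=\Big\lfloor\frac{\log z}{\log p}\Big\rfloor,\qquad
\ell_p=2-2\cos\frac{\pi}{2mJ_p}\asymp_mJ_p^{-2}.
\]
Note that $\ell_p\le2$. Apply Lemma \ref{cutoff} to the middle third of
$[2-\ell_p,2]$ with $\gamma=\ell_p/3$. The resulting $h_p$ vanishes outside
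$(2-\ell_p,2)$ and has $B_p\ll\ell_p^{-1}$. On the middle third we have
$1-x^2/4\ge\ell_p/6$, so $v_p\gg\ell_p^{3/2}$ by \eqref{density}. Since $J_p=1$
for $p>\sqrt z$,
\[
W\ll\sum_{p\in\cP}\ell_p^{-7/4}\ll_m\sum_{p\in\cP}J_p^4
\ll\pi(z)+\sqrt z\,(\log z)^4\ll\pi(z).
\]
By \eqref{degree}, $D\ge200RW$ once $c$ is small in terms of $m$. The last
assertion of Theorem \ref{main} now gives at least $e^{-C\pi(z)}|\cH|$ forms with
$\lambda_f(p)\in(2-\ell_p,2)$ for all $p\in\cP$.

For such a form, $\alpha_f(p)=(e^{\ic\theta_p},e^{-\ic\theta_p})$ with
$0<\theta_p<\pi/(2mJ_p)$. The identity
\[
\sum_{j\ge0}\lambda_{\sym^mf}(p^j)x^j
=\prod_{b=0}^m\big(1-e^{\ic(m-2b)\theta_p}x\big)^{-1}
\]
shows that the real number $\lambda_{\sym^mf}(p^j)$ is a non-empty sum of terms
$\cos a\theta_p$ with $|a|\le jm$. If $p^j\le z$, then $j\le J_p$ and every term
is positive. By multiplicativity, $\lambda_{\sym^mf}(n)>0$ for all $n\le z$
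coprime to $N$. Hence $n_{f,m}>z$. \qed

\section{Proof of Theorem \ref{satake}}

We express the condition at each prime through a single real variable. Choose a
finite set $\mathcal B\subset\T$ of points with pairwise distinct coordinates,
such that every point of $\T$ is within $\varepsilon/2$ of $\mathcal B$. It
suffices to treat $\beta_p\in\mathcal B$, with $\varepsilon/2$ in place of
$\varepsilon$. For $\beta\in\mathcal B$ define
\[
P_\beta(\alpha)=\sum_{j=1}^{d-1}
\big(e_j(\alpha)-e_j(\beta)\big)\big(e_{d-j}(\alpha)-e_{d-j}(\beta)\big).
\]
On $\mathcal U$ this equals $\sum_j|e_j(\alpha)-e_j(\beta)|^2$, so it is real.

Choose $0<\rho<\min(\varepsilon,1)/2$ such that, for each $\beta\in\mathcal B$,
the discs of radius $2\rho$ about its coordinates $\beta_1,\dots,\beta_d$ are
disjoint. The roots of a monic polynomial depend continuously on its
coefficients. Hence there is $0<\gamma\le1$ such that, for $\beta\in\mathcal B$
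and $\alpha\in\mathcal U$ with $P_\beta(\alpha)<2\gamma$, we have
$|\alpha_i-\beta_i|<\rho$ for all $i$ after reordering $\alpha$. In that case
\[
\big|1/\overline{\alpha_i}-\beta_i\big|
=\frac{|\alpha_i-\beta_i|}{|\alpha_i|}<2\rho .
\]
But $1/\overline{\alpha_i}$ is a coordinate of $\alpha$, and $\alpha_i$ is the
only coordinate in this disc. Therefore $|\alpha_i|=1$. We have shown that, up to
order,
\begin{equation}\label{tempered}
\alpha\in\mathcal U,\ \ P_\beta(\alpha)<2\gamma\quad\Longrightarrow\quad
\alpha\in\T,\ \ \|\alpha-\beta\|_\infty<\varepsilon/2 .
\end{equation}

Apply Lemma \ref{match} with $\mathcal R=\{P_\beta:\beta\in\mathcal B\}$ and
$X_p=P_{\beta_p}(\alpha_f(p))$ for $p\le z$. For small $c$ we again have
\eqref{degree}, and $|Y_p|\le R$ for some $R=R(d)\ge1$. At every prime we use the
function $h$ given by Lemma \ref{cutoff} for $J=[-\gamma,\gamma]$. It vanishes
for $x\ge2\gamma$. The set $\{\alpha\in\T:P_\beta(\alpha)<\gamma\}$ is open and
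contains $\beta$, so \eqref{open} gives $v_p\gg_{d,\varepsilon}1$. Thus
$W\ll_{d,\varepsilon}\pi(z)$, and $D\ge200RW$ if $c$ is small enough.

By Theorem \ref{main}, at least $e^{-C\pi(z)}|\cH_t^{(d)}|$ forms satisfy
$X_p<2\gamma$ for all $p\le z$. By \eqref{tempered}, these forms have the
required Satake parameters. \qed

\end{document}
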